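\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\mm}{\operatorname{m}}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{Pesin's entropy formula on attractors:\\ mixed behavior and homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an attractor of a $C^1$ diffeomorphism carries an ergodic measure satisfying Pesin's entropy formula, unless one bundle of its finest dominated splitting has mixed behavior and also produces homoclinic tangencies under small perturbations. The splitting may be trivial, and the diffeomorphism need not be generic. In particular, every attractor of every diffeomorphism far from homoclinic tangencies carries such a measure. For arbitrary attractors we prove an entropy inequality which is sharp.
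\end{abstract}

\section{Introduction}

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$ of dimension $d$, with Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$. By Ruelle's inequality \cite{Ru}, every invariant probability measure $\mu$ satisfies
$$h_\mu(f)\le\int(\lambda_1^++\dots+\lambda_d^+)\,d\mu .$$
When equality holds, $\mu$ satisfies \emph{Pesin's entropy formula}. If $f$ is $C^2$ and $\mu$ is ergodic with a positive exponent, equality means that $\mu$ is an SRB measure \cite{LY}. We ask which attractors carry a measure satisfying the formula.

Here an \emph{attractor} is a nonempty compact invariant set having arbitrarily small open neighborhoods $U$ with $f(\overline U)\subset U$. This includes topological attractors, quasi-attractors and $M$ itself. An invariant splitting $E\oplus F$ over a compact invariant set is \emph{dominated} if, for some $N$, it is \emph{$N$-dominated}:
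$$\|Df^N|_{E(x)}\|\le\tfrac12\mm(Df^N|_{F(x)})\quad\text{for all }x,\qquad\text{where }\mm(B)=\|B^{-1}\|^{-1}.$$
A splitting $G_k\oplus\dots\oplus G_1$ is dominated if each $(G_k\oplus\dots\oplus G_{i+1})\oplus(G_i\oplus\dots\oplus G_1)$ is. We allow $k=1$, and write $d_0=0$ and $d_i=\dim(G_i\oplus\dots\oplus G_1)$.

Cao and Yang \cite[Theorem A]{CY} found a measure satisfying Pesin's formula on every topological attractor with a dominated splitting $E\oplus F$ such that all exponents of all invariant measures are non-positive along $E$ and non-negative along $F$. Some hypothesis is necessary. The figure-eight attractor of a surface carries only the Dirac measure at a saddle, and its product with a strong Anosov automorphism is a counterexample with a dominated splitting (see \cite[Example 1.2]{BLT}). In these examples one bundle has exponents of both signs, and the same bundle contains a homoclinic tangency. We show that every counterexample has both features, the second up to perturbation.

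The \emph{index} of a hyperbolic periodic orbit is its \emph{unstable} dimension. We say that $f$ is \emph{far from tangencies of index $j$ near $\Lambda$} if there are a $C^1$ neighborhood $\mathcal U$ of $f$ and a neighborhood $U$ of $\Lambda$ such that no $g\in\mathcal U$ has a homoclinic tangency associated with a hyperbolic periodic orbit of index $j$ contained in $U$.

\begin{Main}\label{A}
Let $\Lambda$ be an attractor of a $C^1$ diffeomorphism $f$, with a dominated splitting $T_\Lambda M=G_k\oplus\dots\oplus G_1$, $k\ge1$. Assume that each bundle $G_i$ satisfies at least one of the following conditions.
\begin{itemize}
\item[\rm(i)] No ergodic measure on $\Lambda$ has both a positive and a negative exponent along $G_i$.
\item[\rm(ii)] For $d_{i-1}<j<d_i$, the map $f$ is far from tangencies of index $j$ near $\Lambda$.
\end{itemize}
Then some ergodic measure on $\Lambda$ satisfies Pesin's entropy formula.
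\end{Main}

The theorem of \cite{CY} is contained in the case $k=2$ with condition (i) for both bundles. In (i) the sign may depend on the measure, so every one-dimensional bundle qualifies. The case $k=1$ needs no splitting and no assumption on the exponents.

\begin{Corollary}\label{cor}
Let $\Lambda$ be an attractor of a $C^1$ diffeomorphism $f$ which is far from tangencies of every index near $\Lambda$. Then some ergodic measure on $\Lambda$ satisfies Pesin's entropy formula. If $f$ is $C^2$, then either this is an SRB measure, or arbitrarily small $C^1$ perturbations of $f$ have sinks arbitrarily near $\Lambda$.
\end{Corollary}

The closest existence results, besides \cite{CY}, are the following.
\begin{itemize}
\item Catsigeras, Cerminara and Enrich \cite{CCE} proved $h_\mu(f)\ge\int\log|\det Df|_F|\,d\mu$ for SRB-like measures of $C^1$ diffeomorphisms with a dominated splitting $E\oplus F$.
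\item Partially hyperbolic attractors with one-dimensional center were treated by Cowieson and Young \cite{CoY} in class $C^2$, and by Crovisier, Yang and Zhang \cite{CYZ} in class $C^1$.
\item Centers with a dominated splitting into lines were treated by Cao, Mi and Yang \cite{CMY} in class $C^2$, and by Burguet \cite[Theorem 12]{Bu} in class $C^1$.
\item Using the partial hyperbolicity of generic diffeomorphisms far from tangencies \cite{CSY}, Cao, Mi and Yang \cite{CMY} obtained an SRB measure or a sink for a \emph{dense} set of diffeomorphisms far from tangencies.
\item Bai, Lin and Tian \cite{BLT} treated continuous invariant splittings on a trapping region, assuming quantitative hyperbolicity on a set of positive volume. Their hypotheses are of a different kind from ours.
\end{itemize}
Corollary~\ref{cor} concerns \emph{every} diffeomorphism far from tangencies, the class for which Liao, Viana and Yang \cite{LVY} proved the entropy conjecture. Density alone does not give it, since existence of a measure satisfying the formula is not a closed property: the figure-eight map is a limit of maps with sinks.

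When both conditions are dropped, the following remains true.

\begin{Main}\label{B}
Let $\Lambda$ be an attractor of a $C^1$ diffeomorphism $f$, with a dominated splitting $G_k\oplus\dots\oplus G_1$. Then some ergodic measure $\nu$ on $\Lambda$ satisfies
$$h_\nu(f)\ge\max_{0\le i\le k}\big(\lambda_1(\nu)+\dots+\lambda_{d_i}(\nu)\big).$$
\end{Main}

For the finest dominated splittings of the two counterexamples above, the right-hand side equals the topological entropy on $\Lambda$. So the bound is sharp. We do not claim that the measures in Theorems~\ref{A} and~\ref{B} are physical.

To prove Theorem~\ref{A}, we approximate $f$ by generic diffeomorphisms chosen to have periodic orbits near all minimal sets of $f|_\Lambda$. In Section~\ref{s:limit} we show that this choice prevents the expansion on their attractors from degenerating in the limit. In Section~\ref{s:entropy} we prove an entropy inequality which gives information on individual ergodic components, and deduce the theorems.

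\section{Definitions and known results}

All measures other than volume are probability measures. Diffeomorphisms converge in the $C^1$ topology, compact sets in the Hausdorff topology, and measures in the weak-$*$ topology. We write $\delta_O$ for the invariant measure on a periodic orbit $O$. The words \emph{contracted} and \emph{expanded} always mean uniformly so; the zero bundle is both.

\subsection{Dominated splittings and invariant discs}

For a compact invariant set $K$, let $I(K)$ be the set of $j$ for which $K$ has a dominated splitting $E_j\oplus F_j$ with $\dim F_j=j$. By convention $0,d\in I(K)$. We use the following facts from \cite[Appendix B]{BDV}. The splitting is determined by $j$. If $a<b$ belong to $I(K)$, then $E_b\oplus(E_a\cap F_b)\oplus F_a$ is dominated. For fixed $N$, the property of $N$-domination passes to limits. Finally, the splitting extends to the invariant sets near $K$ of diffeomorphisms near $f$, continuously in the point and the diffeomorphism. We keep the notation $E_j,F_j$ for these extensions.

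Given $L\ge1$ and $c>0$, call $p$ a \emph{Pliss point} for $(g,E)$ if
$$\sum_{i=0}^{k-1}\log\|Dg^L|_{E(g^{iL}p)}\|\le-ck\qquad\text{for all }k\ge1 .$$
This is a closed condition. A periodic orbit $O$ with $\int\log\|Dg^L|_E\|\,d\delta_O\le-c$ contains a Pliss point. If $E$ is contracted, all points are Pliss points for suitable $L,c$. The next statement is a standard consequence of the plaque family theorem \cite[Theorem 5.5]{HPS}; see \cite[Section 8]{ABC}.

\begin{Lemma}\label{disc}
Let $E\oplus F$ be a dominated splitting of $f$ over $K$. Given $L,c$ and $\theta>0$, there is $\rho>0$ with the following property. If $g$ is close to $f$, and $p$ is a Pliss point for $(g,E)$ whose orbit stays close to $K$, then the stable set of $p$ contains a disc through $p$ which, in the exponential chart, is a $\theta$-Lipschitz graph over the $\rho$-ball of $E(p)$.
\end{Lemma}

Pliss points for $(g^{-1},F)$ have unstable discs in the same way. For small $\theta$, a stable disc and an unstable disc meet whenever the distance between their centers is small compared with their radii.

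An attractor $C$ contains the unstable set of each of its points, because each trapping neighborhood does. Consequently:
\begin{equation}\label{capture}
\text{if $O$ is periodic, $x\in C$ and }W^s(O)\cap W^u(x)\ne\emptyset,\text{ then }O\subset C .
\end{equation}

\subsection{Perturbations of periodic orbits}

We need five known results. In (P3)--(P5), the maps and their inverses have derivatives bounded by a fixed constant.

\begin{itemize}
\item[(P1)] \emph{Ergodic closing lemma} \cite{Ma}. Let $\nu$ be ergodic for $g$, and let $V$ be a neighborhood of its support. There are diffeomorphisms arbitrarily close to $g$, equal to $g$ outside $V$, with a periodic orbit $O\subset V$ such that $\delta_O$ is arbitrarily close to $\nu$.

\item[(P2)] \emph{Franks' lemma} \cite{Fr}. For each neighborhood $\mathcal U$ of $f$ there is $\varepsilon>0$ such that, for $g$ close to $f$, every $\varepsilon$-perturbation of $Dg$ along a periodic orbit is realized by an element of $\mathcal U$. It agrees with $g$ on the orbit and outside any prescribed neighborhood of the orbit.

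\item[(P3)] \emph{Contraction at the period} \cite[Section II]{Ma}. For each $\varepsilon>0$ there are $N$ and $\eta>0$ with the following property. Let $B$ be a linear cocycle over a periodic orbit $O$ of sufficiently large period. If all $\varepsilon$-perturbations of $B$ have only negative exponents, then $\int\log\|B^N\|\,d\delta_O\le-\eta$.

\item[(P4)] \emph{Real eigenvalues} \cite[Proposition 4.3]{BB}. For each $\varepsilon>0$, every periodic linear cocycle of sufficiently large period has an $\varepsilon$-perturbation with the same exponents and only real eigenvalues.

\item[(P5)] \emph{Creation of tangencies} (\cite[Theorem 3.1]{Go}; see also \cite[Theorem 5.1]{BCF}). For each $\varepsilon>0$ there is $N$ with the following property. If a saddle orbit $O$ has sufficiently large period and its hyperbolic splitting is not $N$-dominated, then an $\varepsilon$-perturbation preserving $O$ and the derivative along $O$ creates a homoclinic tangency associated with $O$.
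\end{itemize}

\subsection{Generic properties}

There is a residual set $\mathcal R$ of $C^1$ diffeomorphisms, all of whose periodic orbits are hyperbolic, such that every chain-recurrence class $C$ of every $g\in\mathcal R$ has the following properties.

\begin{itemize}
\item[(G1)] If $C$ contains a periodic orbit, it is the homoclinic class of that orbit \cite{BC}. In all cases $C$ is a limit of periodic orbits \cite{Cr}.

\item[(G2)] (Wang \cite[Theorem A]{Wa1}.) Let $j\in I(C)$. If $C$ contains a periodic orbit of index at most $j$ and $E_j$ is not contracted, then $C$ contains periodic orbits with $\lambda_{j+1}$ arbitrarily close to $0$. If $C$ contains a periodic orbit of index at least $j$ and $F_j$ is not expanded, then $C$ contains periodic orbits with $\lambda_j$ arbitrarily close to $0$.

\item[(G3)] (Wang \cite[Theorem A]{Wa2}.) If $C$ is an attractor without periodic orbits and $j\in I(C)$, then $E_j$ is contracted or $F_j$ is expanded.
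\end{itemize}

\subsection{Sets with weak expansion}

We use Liao's selecting lemma \cite{We3} in the following form; it follows from \cite[Section 2.2]{Wa2} applied to $T^{-1}$, together with the Pliss lemma.

\begin{Lemma}[Liao]\label{liao}
Let $K$ be a compact invariant set of a diffeomorphism $T$, with an invariant splitting into nonzero bundles satisfying $\|DT|_E\|\le e^{-4}\mm(DT|_F)$. Assume that $F$ is not expanded, and that every nonempty compact invariant subset of $K$ carries an invariant measure $\nu$ with $\int\log\mm(DT|_F)\,d\nu\ge1$. Then, for every $\eta>0$, every neighborhood of $K$ contains a hyperbolic periodic orbit $O$ with $\int\log\mm(DT|_F)\,d\delta_O\le\eta$.
\end{Lemma}

\begin{Lemma}\label{weak}
Let $E\oplus F$ be a dominated splitting of $f$ over $K$ into nonzero bundles, with $F$ not expanded. Fix $L\ge1$ and $\varepsilon>0$, and put $\varphi=\log\mm(Df^L|_F)$. Then at least one of the following holds:
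\begin{itemize}
\item[\rm(a)] there is a nonempty compact invariant $Q\subset K$ such that $\int\varphi\,d\nu<\varepsilon$ for all invariant measures $\nu$ on $Q$;
\item[\rm(b)] every neighborhood of $K$ contains a hyperbolic periodic orbit $O$ with $\int\varphi\,d\delta_O\le\varepsilon$.
\end{itemize}
\end{Lemma}

\begin{proof}
Cut an orbit segment of length $N$ into blocks of length $L$ and two short ends, and average over the $L$ ways of doing so. This gives $A$, independent of $N$, such that every $f^N$-invariant measure $\nu$ near $K$ satisfies
\begin{equation}\label{offset}
\int\log\mm(Df^N|_F)\,d\nu\ge\frac NL\int\varphi\,d\bar\nu-A,
\qquad \bar\nu=\frac1N\sum_{i=0}^{N-1}f^i_*\nu .
\end{equation}
Choose $N$ so that $N\varepsilon/L\ge A+1$ and $T=f^N$ has the domination required in Lemma~\ref{liao}.

Suppose that (a) fails. Let $Y\subset K$ be nonempty, compact and $T$-invariant. Then $\bigcup_if^i(Y)$ carries an $f$-ergodic measure $\nu'$ with $\int\varphi\,d\nu'\ge\varepsilon$. We have $\nu'(Y)>0$, and the normalized restriction $\nu$ of $\nu'$ to $Y$ satisfies $\bar\nu=\nu'$ by ergodicity. So the left-hand side of \eqref{offset} is at least $1$. Hence Lemma~\ref{liao} applies. Taking $\eta=1$ and applying \eqref{offset} to the resulting periodic orbit of $T$, we get (b).
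\end{proof}

\section{Limits of generic attractors}\label{s:limit}

Throughout this section $\Lambda$ is an attractor of $f$.

\begin{Definition}\label{def}
An \emph{approximating sequence} with limit $K$ is a sequence $(g_n,C_n)$ such that:
\begin{itemize}
\item[(1)] $g_n\in\mathcal R$ and $g_n\to f$;
\item[(2)] $C_n$ is both an attractor and a chain-recurrence class of $g_n$, and $C_n\to K\subset\Lambda$;
\item[(3)] each neighborhood of each nonempty compact $f$-invariant subset of $\Lambda$ contains a periodic orbit of $g_n$ for all large $n$.
\end{itemize}
\end{Definition}

The set $K$ is $f$-invariant and chain transitive. In particular, it is either infinite or a single periodic orbit. The aim of this section is the following result.

\begin{Theorem}\label{limit}
Let $(g_n,C_n)$ be an approximating sequence whose limit $K$ is infinite. Let $a<b$ be consecutive elements of $I(K)$ with $b\ge a+2$. Assume that $f$ is far from tangencies of index $j$ near $\Lambda$ for all $a<j<b$. If some limit $\mu$ of $g_n$-invariant measures on $C_n$ satisfies $\int\lambda_{a+1}\,d\mu>0$, then $F_b$ is expanded on $K$.
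\end{Theorem}

\subsection{Existence of approximating sequences}

\begin{Lemma}\label{exist}
Every attractor has an approximating sequence.
\end{Lemma}

\begin{proof}
Choose a finite or countable family of distinct minimal sets $Q_i\subset\Lambda$ which is dense among all minimal subsets of $\Lambda$. Fix $n$ and a trapping neighborhood $U_n$ within distance $1/n$ of $\Lambda$.

The sets $Q_i$, $i\le n$, are disjoint. Take open neighborhoods $V_i$ of them, within distance $1/n$, whose closures are disjoint. Apply (P1) in each $V_i$. The perturbations have disjoint supports, so they combine into one arbitrarily small perturbation with a periodic orbit in each $V_i$. By (P2) we can make these orbits hyperbolic, hence persistent. Thus there is $g_n\in\mathcal R$, within $1/n$ of $f$, which has such orbits and satisfies $g_n(\overline{U_n})\subset U_n$. Every open neighborhood of a nonempty compact invariant subset of $\Lambda$ contains some $Q_i$, so (3) holds.

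By Conley's theory \cite{Co}, an attractor $C_n\subset U_n$ of $g_n$ which is minimal for inclusion is a chain-recurrence class. One exists by Zorn's lemma. It remains to extract a subsequence along which $C_n$ converges.
\end{proof}

For the rest of the section we assume the hypotheses of Theorem~\ref{limit}. Passing to a subsequence, we may suppose that $\mu=\lim\mu_n$, where $\mu_n$ is $g_n$-invariant and supported on $C_n$.

\subsection{Periodic orbits far from tangencies}

The next lemma is a local form, inside one bundle, of arguments of Wen \cite{We1,We2}.

\begin{Lemma}\label{per}
Let $h_n\to f$, and let $O_n$ be periodic orbits of $h_n$ whose periods tend to infinity. Assume that $O_n\to K'\subset K$ and $\delta_{O_n}\to\nu$.
\begin{itemize}
\item[\rm(1)] If all $O_n$ are hyperbolic of index $j$, where $a<j<b$, then $j\in I(K')$.
\item[\rm(2)] If $\lambda_{a+1}(O_n)<0$ for all $n$ and $a+1\notin I(K')$, then $\int\lambda_{a+1}\,d\nu<0$.
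\item[\rm(3)] If $\lambda_b(O_n)>0$ for all $n$ and $b-1\notin I(K')$, then $\int\lambda_b\,d\nu>0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) By (P5) and the absence of tangencies, there is $N$ such that the hyperbolic splitting of $O_n$ is $N$-dominated for all large $n$. This passes to $K'$.

(2) Put $G=E_a\cap F_b$. We claim that for some $\varepsilon>0$ and all large $n$, every $\varepsilon$-perturbation of $Dh_n|_G$ over $O_n$ has only negative exponents.

Otherwise, along a subsequence, perturbations of size $o(1)$ have a non-negative top exponent. By interpolation we can make this exponent zero. By (P4) we can also make all eigenvalues real. The cocycle is then triangular in suitable orthonormal frames. Multiplying by diagonal matrices close to the identity, we make one exponent positive and all the others negative. There is at least one other, since $\dim G\ge2$. Leave the derivative unchanged on $E_b$ and $F_a$, and apply (P2). By domination, $O_n$ becomes a hyperbolic orbit of index $a+1$ for diffeomorphisms converging to $f$. Then (1) gives $a+1\in I(K')$, a contradiction.

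The claim and (P3) give $N$ and $\eta>0$ with $\int\log\|Df^N|_G\|\,d\nu\le-\eta$. By subadditivity, $\int\lambda_{a+1}\,d\nu\le-\eta/N$.

(3) Apply the argument of (2) to the inverse maps.
\end{proof}

Let $\mathcal M_n^j$ be the set of limits of measures $\delta_{O_k}$, where $(O_k)$ is a sequence of periodic orbits of $g_n$ of index $j$ converging to $C_n$. By (G1), for each $n$ some $\mathcal M^j_n$ is nonempty. Moreover,
\begin{equation}\label{inside}
\delta_O\in\mathcal M_n^j\quad\text{for every periodic orbit $O\subset C_n$ of index $j$.}
\end{equation}
Indeed, $C_n$ is the homoclinic class of $O$. So it is a limit of transitive locally maximal hyperbolic sets containing $O$. Each of these contains periodic orbits which are as dense in it as we wish and spend as large a proportion of their time near $O$ as we wish.

\begin{Lemma}\label{unif}
There are $L\ge1$ and $c\in(0,1)$ such that $\|Df^L|_{E_b}\|\le e^{-2}\mm(Df^L|_{F_b})$ on $K$, and such that for large $n$ every $\nu\in\mathcal M_n^j$ satisfies one of the following:
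\begin{align}
j\le a\quad&\text{and}\quad\int\log\|Dg_n^L|_{E_a}\|\,d\nu\le-c;\label{minus}\\
j\ge b\quad&\text{and}\quad\int\log\mm(Dg_n^L|_{F_b})\,d\nu\ge c.\label{plus}
\end{align}
\end{Lemma}

\begin{proof}
Let $\mathcal M^j$ be the compact set of accumulation points of the sets $\mathcal M^j_n$ as $n\to\infty$. Each of its elements is, along a subsequence, a limit of measures $\delta_{O_n}$, where $O_n\to K$ is a periodic orbit of $g_n$ of index $j$. The periods tend to infinity because $K$ is infinite.

No integer strictly between $a$ and $b$ belongs to $I(K)$. So Lemma~\ref{per} shows that $\mathcal M^j$ is empty for $a<j<b$. It also shows that $\int\lambda_{a+1}\,d\nu<0$ on $\mathcal M^j$ for $j\le a$, and that $\int\lambda_b\,d\nu>0$ on $\mathcal M^j$ for $j\ge b$.

The continuous functions $\nu\mapsto2^{-k}\int\log\|Df^{2^k}|_{E_a}\|\,d\nu$ decrease to $\int\lambda_{a+1}\,d\nu$. By compactness, for large $k$ they are negative on all of $\bigcup_{j\le a}\mathcal M^j$. The symmetric statement holds for $F_b$ and $j\ge b$. Take $L=2^k$ large and $c$ small. The estimates for large $n$ follow by continuity of the bundles.
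\end{proof}

\subsection{Expansion on the generic attractors}

\begin{Lemma}\label{notcontr}
For large $n$, the bundle $E_a$ is not contracted on $C_n$.
\end{Lemma}

\begin{proof}
Suppose that it is contracted along a subsequence. View the ergodic decomposition of $\mu_n$ as a measure on the compact space of measures on $M$, and let $\tau$ be a limit of these decompositions along the subsequence. Then $\mu=\int\nu\,d\tau(\nu)$. Hence some $\nu$ in the support of $\tau$ satisfies $\int\lambda_{a+1}\,d\nu>0$, and this $\nu$ is a limit of ergodic measures on $C_n$.

By (P1), $\nu=\lim\delta_{O_n}$ for periodic orbits $O_n$ of diffeomorphisms $h_n\to f$. Choose $h_n$ so close to $g_n$, and $O_n$ in so small a neighborhood of $C_n$, that $E_a$ is contracted on $O_n$. Thus $\lambda_{a+1}(O_n)<0$. We may assume that $O_n\to K'\subset K$, and that the periods are constant or tend to infinity.

If the periods are constant, the exponents of $O_n$ converge to those of $\nu$. If $a+1\in I(K')$, then $\lambda_{a+1}$ is the exponent of the continuous line bundle $E_a\cap F_{a+1}$, so again $\lambda_{a+1}(O_n)\to\int\lambda_{a+1}\,d\nu$. In the remaining case Lemma~\ref{per}(2) applies. In every case $\int\lambda_{a+1}\,d\nu\le0$, a contradiction.
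\end{proof}

\begin{Lemma}\label{expn}
For large $n$, the bundle $F_b$ is expanded on $C_n$. Moreover $b<d$.
\end{Lemma}

\begin{proof}
Fix a large $n$. Suppose first that $C_n$ contains a periodic orbit. By \eqref{inside} and Lemma~\ref{unif}, every periodic orbit in $C_n$ has $\lambda_{a+1}\le-c/L$ or $\lambda_b\ge c/L$. In both cases $|\lambda_{a+1}|$ and $|\lambda_b|$ are at least $c/L$. Since $E_a$ is not contracted, (G2) excludes orbits of index at most $a$. So the periodic orbits in $C_n$ have index at least $b$, and (G2) shows that $F_b$ is expanded.

Suppose now that $C_n$ contains no periodic orbit and that $F_b$ is not expanded. By (G3) and Lemma~\ref{notcontr}, $F_a$ is expanded and $E_b$ is contracted on $C_n$, hence also on nearby invariant sets. Choose periodic orbits $O_k\to C_n$ of $g_n$, of a fixed index, whose measures converge. The limit satisfies \eqref{minus} or \eqref{plus}.

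In case \eqref{minus}, for large $k$ the orbit $O_k$ contains a Pliss point $p_k$ for $(g_n,E_a)$ with constants $L,c/2$. We may assume that $p_k\to y\in C_n$. By Lemma~\ref{disc}, for large $k$ the stable disc of $p_k$ meets the unstable disc of $y$ tangent to $F_a$.

In case \eqref{plus}, we take instead Pliss points $p_k\to y\in C_n$ for $(g_n^{-1},F_b)$. Then $y$ is also a Pliss point, so it has an unstable disc tangent to $F_b$. Since $E_b$ is contracted, the points $p_k$ have stable discs of uniform size tangent to $E_b$. For large $k$ these meet the disc of $y$.

In both cases \eqref{capture} gives $O_k\subset C_n$, a contradiction. Thus $F_b$ is expanded.

If $b=d$, then $C_n$ is open, since it contains its unstable discs. An iterate of $g_n$ would then increase the volume of this invariant set, which is impossible.
\end{proof}

\subsection{Expansion on the limit set}

The constants of expansion in Lemma~\ref{expn} may depend on $n$. However, $C_n$ contains entire unstable leaves, whose geometry is controlled by domination alone. These leaves capture nearby periodic orbits through \eqref{capture}, a device also used in \cite{Wa2}. Condition (3) of Definition~\ref{def} supplies the orbits to be captured.

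\begin{proof}[Proof of Theorem~\ref{limit}]
Suppose that $F_b$ is not expanded on $K$. Apply Lemma~\ref{weak} to $E_b\oplus F_b$, with $L$ from Lemma~\ref{unif} and $\varepsilon=c/2$. We obtain periodic orbits $O_n$ of $g_n$, contained in neighborhoods shrinking to $K$, such that
\begin{equation}\label{small}
\limsup_{n\to\infty}\int\log\mm(Dg_n^L|_{F_b})\,d\delta_{O_n}\le c/2 .
\end{equation}
Indeed, in case (a), Definition~\ref{def}(3) gives orbits in neighborhoods shrinking to $Q$, and all limits of their measures are $f$-invariant measures on $Q$. In case (b), take continuations of the hyperbolic orbits of $f$ and use a diagonal argument.

By \eqref{small} and the choice of $L$, we have $\int\log\|Dg_n^L|_{E_b}\|\,d\delta_{O_n}\le-1$ for large $n$. By Lemma~\ref{disc}, some $p_n\in O_n$ has a stable disc over $E_b(p_n)$ with small slope and radius independent of $n$. Pass to a subsequence with $p_n\to y\in K$, and choose $x_n\in C_n$ with $x_n\to y$.

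Let $W_n$ be the strong unstable leaf of $x_n$ associated with the expanded bundle $F_b$. It lies in $C_n$, so it is tangent to $F_b$ at all its points. It is complete for the induced metric, because each of its points is the center of a local unstable disc whose radius depends only on $n$.

Take coordinates $E_b(y)\times F_b(y)$ near $y$. By continuity there is a box around $y$, independent of $n$, in which the tangent planes of $W_n$ have small slope over $F_b(y)$ for large $n$. Inside this box the projection of $W_n$ to $F_b(y)$ is a local diffeomorphism whose local inverses have uniformly bounded derivatives. By completeness, all radial segments of a fixed small length starting at the projection of $x_n$ lift to $W_n$. Therefore $W_n$ contains a graph of small slope through $x_n$, over a ball whose radius is independent of $n$.

For large $n$ this graph meets the stable disc of $p_n$. Hence $O_n\subset C_n$ by \eqref{capture}. As $F_b$ is expanded on $C_n$, the index of $O_n$ is at least $b$. Now \eqref{inside} and \eqref{plus} contradict \eqref{small}.
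\end{proof}

\section{The entropy of limits of volume}\label{s:entropy}

Put
$$\chi_j=\lambda_1+\dots+\lambda_j,\qquad\chi_j^+=\lambda_1^++\dots+\lambda_j^+ .$$
Given an invariant measure $\mu$, let $h(x)$ be the entropy of its ergodic component at $x$. The following theorem refines the inequality $\int h\,d\mu\ge\int\chi_j\,d\mu$ of \cite{CCE,CY,CYZ}. Its proof combines the volume estimate of those papers with the counting argument behind Ruelle's inequality.

\begin{Theorem}\label{ent}
Let $K$ be a compact invariant set of $f$, let $g_n\to f$ and let $t_n\to\infty$. Let $X_n$ be nonempty open sets, contained in neighborhoods shrinking to $K$, with $g_n(X_n)\subset X_n$ and $\log\Leb(X_n)=o(t_n)$. Let $\sigma_n$ be the normalized volume on $X_n$, and assume that
$$\mu_n=\frac1{t_n}\sum_{t=0}^{t_n-1}(g_n^t)_*\sigma_n\longrightarrow\mu .$$
Then $\mu$ is an $f$-invariant measure on $K$, and for every $j\in I(K)$,
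\begin{equation}\label{key}
\int\min\{h,\chi_j^+\}\,d\mu\ge\int\chi_j\,d\mu .
\end{equation}
\end{Theorem}

\subsection{Flat sets}

The first assertion is immediate, and so is the case $j=0$. Fix $j\ge1$ and write $E\oplus F=E_j\oplus F_j$. Embed $M$ in some $\RR^D$ and use the induced metric for the estimates below; this changes volumes by bounded factors only. For $z\in K$, let $\pi_z$ be the orthogonal projection onto $T_zM$. Let $\Pi_z$ be the projection onto $F(z)$ with kernel $E(z)\oplus(T_zM)^\perp$, and put
$$\mathcal C_\theta(z)=\{v\in\RR^D:\ |v-\Pi_zv|\le\theta|\Pi_zv|\}.$$
Fix $\ell$ so large that $\|Df^\ell|_E\|\le\frac14\mm(Df^\ell|_F)$ on $K$. If $s_1,\dots,s_j$ are the singular values of $Df^\ell|_{F(z)}$, set
$$\phi_\ell(z)=\sum_i\log s_i,\qquad\beta_\ell(z)=\sum_i\log^+s_i .$$

For small $r>0$, partition $M$ by a grid of cubes of diameter $r$, translated so that their boundaries have $\mu$-measure zero. Call a cell $P$ \emph{near} if it meets the $r$-neighborhood of $K$. For each near cell choose $z_P\in K$ with $P\subset B(z_P,2r)$, and put $\phi(P)=\phi_\ell(z_P)$ and $\beta(P)=\beta_\ell(z_P)$. For the other cells put $\phi(P)=\beta(P)=0$. We take $r$ so small that $\phi(P)$ and $\beta(P)$ differ by at most $1$ from the values of $\phi_\ell$ and $\beta_\ell$ on $P\cap K$.

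A Borel subset $Z$ of a $j$-dimensional $C^1$ submanifold $S$ is \emph{flat} in a near cell $P$ if $Z\subset P$ and, for all $x,y\in Z$, the vector $y-x$ and the plane $T_xS$ lie in $\mathcal C_1(z_P)$.

\begin{Lemma}\label{flat}
There is $A>0$, independent of $\ell$, such that the following holds if $r$ is small enough and then $n$ is large enough. Put $T=g_n^\ell$, and let $Z\subset S$ be flat in $P$. Then:
\begin{itemize}
\item[\rm(1)] $Z$ has $j$-dimensional volume at most $e^A$, and $|\det DT|_{T_xS}|\ge e^{\phi(P)-A}$ for $x\in Z$;
\item[\rm(2)] $T(Z)\cap P'$ is flat in $P'$ for every near cell $P'$;
\item[\rm(3)] $T(Z)$ meets at most $e^{\beta(P)+A}$ cells.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $z=z_P$, $z'=f^\ell(z)$ and $B=Df^\ell(z)\circ\pi_z$. Then $\Pi_{z'}B=B\Pi_z$, and $B$ maps $\mathcal C_1(z)$ into $\mathcal C_{1/4}(z')$. Given $\eta>0$, for small $r$ and large $n$ we have
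$$|Ty-Tx-B(y-x)|\le\eta|y-x|,\qquad|DT(x)v-Bv|\le\eta|v|$$
for all $x,y\in P$ and $v\in T_xM$. We choose $\eta$ small, depending on $\ell$.

On $\mathcal C_1(z)$ we have $|v|\le2|\Pi_zv|$. So $\Pi_z$ is injective on $Z$, with Jacobian at least $2^{-j}$ along $S$. This bounds the volume of $Z$. It also gives $|\det B|_{T_xS}|\ge(2\|\Pi_{z'}\|)^{-j}e^{\phi(P)}$, and (1) follows.

The secants and tangent planes of $T(Z)$ lie in $\mathcal C_{1/2}(z')$. If $T(Z)$ meets $P'$, then $z_{P'}$ is close to $z'$, so $\mathcal C_{1/2}(z')\subset\mathcal C_1(z_{P'})$. This proves (2).

The set $\Pi_{z'}T(Z)$ lies within distance $r$ of an ellipsoid with semi-axes $\|\Pi_z\|rs_i$. Hence it can be cut into at most a constant times $e^{\beta(P)}$ sets of diameter at most $r$. The corresponding parts of $T(Z)$ have diameter at most $2r$, so each meets a bounded number of cells. None of these constants depends on $\ell$, which proves (3).
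\end{proof}

\subsection{Counting itineraries}

\begin{proof}[Proof of Theorem~\ref{ent}]
Fix $q\ge1$. For a word $w=(P_0,\dots,P_q)$ of cells, define
\begin{align*}
\Psi(w)&=\min\Big\{-\log\mu\Big(\bigcap_{i=1}^qf^{-i\ell}P_i\Big),\ \sum_{i=0}^{q-1}\big(\beta(P_i)+A\big)\Big\},\\
\Theta(w)&=\sum_{i=0}^{q-1}\big(\phi(P_i)-A\big)-\Psi(w).
\end{align*}
Both numbers are finite. For a diffeomorphism $g$, let $\Theta_g(x)$ be the value of $\Theta$ on the word of cells containing $x,g^\ell x,\dots,g^{q\ell}x$.

Take $n$ large, so that $X_n$ meets only near cells, and put $T=g_n^\ell$. In the chart $\pi_{z_P}$, the affine planes parallel to $F(z_P)$ cut each near cell $P$ into slices, which are flat if $r$ is small. Fix a slice $S$. Say that $(P_0,\dots,P_i)$ \emph{occurs} if the set
$$Z(P_0,\dots,P_i)=\{x\in S\cap X_n:\ T^sx\in P_s\text{ for }0\le s\le i\}$$
is nonempty. By Lemma~\ref{flat}(2) and induction, the image of this set under $T^i$ is flat in $P_i$. Part (1) of that lemma gives
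\begin{equation}\label{vol}
\Leb_S Z(P_0,\dots,P_i)\le\exp\Big(A-\sum_{s=0}^{i-1}\big(\phi(P_s)-A\big)\Big).
\end{equation}
By part (3), at most $e^{\beta(P_i)+A}$ one-letter extensions of the word occur.

Consider the occurring $q$-letter extensions of a fixed occurring word, and let $w$ denote their last $q+1$ letters. Then
\begin{equation}\label{two}
\sum_we^{-\Psi(w)}\le2 .
\end{equation}
Indeed, $e^{-\Psi(w)}$ is the larger of two weights. The weights $\mu(\bigcap_if^{-i\ell}P_i)$ have sum at most $1$, because the sets are disjoint. The weights $\prod_ie^{-\beta(P_i)-A}$ have sum at most $1$, by the bound on one-letter extensions.

Apply \eqref{vol} to words with $kq+1$ letters, use \eqref{two} $k$ times, and integrate over the slices. We get
$$\int_{X_n}\exp\Big(\sum_{i=0}^{k-1}\Theta_{g_n}\circ g_n^{iq\ell}\Big)\,d\Leb\le C\,2^k,$$
where $C$ does not depend on $n$ or $k$. For $0\le s<q\ell$, the measure $(g_n^s)_*\sigma_n$ is carried by $X_n$ and has density at most a constant times $\Leb(X_n)^{-1}$. With $k=\lfloor t_n/(q\ell)\rfloor$, Jensen's inequality yields
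$$\sum_{i=0}^{k-1}\int\Theta_{g_n}\circ g_n^{s+iq\ell}\,d\sigma_n\le k\log2+o(t_n).$$
Summing over $s$ and dividing by $t_n$, we obtain $\limsup_n\int\Theta_{g_n}\,d\mu_n\le\log2$.

The functions $\Theta_{g_n}$ are uniformly bounded. The orbit of $\mu$-almost every $x$ avoids the boundaries of the cells, and then $\Theta_{g_n}$ equals $\Theta_f(x)$ on a fixed neighborhood of $x$ for all large $n$. Therefore
$$\int\Theta_f\,d\mu\le\log2 .$$

Divide by $q$ and let $q\to\infty$. By the Shannon--McMillan--Breiman theorem, the first term in the minimum defining $\Psi$, divided by $q$, converges almost everywhere. Its limit is the entropy of the partition for the $f^\ell$-ergodic component at $x$, which is at most $\ell h(x)$. Birkhoff's theorem applies to the second term. Let $\beta_\ell^*$ be the Birkhoff average of $\beta_\ell$ under $f^\ell$. Since $\int\phi_\ell\,d\mu=\ell\int\chi_j\,d\mu$, dominated convergence gives
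$$\int\chi_j\,d\mu\le\int\min\{h,\beta_\ell^*/\ell\}\,d\mu+\frac{2(A+1)}{\ell}.$$
By Oseledets' theorem, $\beta_\ell/\ell\to\chi_j^+$ in $L^1(\mu)$. As $\chi_j^+$ is invariant, also $\beta_\ell^*/\ell\to\chi_j^+$ in $L^1(\mu)$. Letting $\ell\to\infty$ proves \eqref{key}.
\end{proof}

\subsection{Proofs of the main theorems}

As in \cite{CMY,Bu}, we look at the last level of the splitting at which no contraction is seen. Let $K$ and $\mu$ be as in Theorem~\ref{ent}. Let $a$ be the largest element of $I(K)$ such that $\lambda_a\ge0$ almost everywhere, with the convention $\lambda_0=+\infty$. Then $\chi_a^+=\chi_a$, so \eqref{key} implies
\begin{equation}\label{ae}
h\ge\chi_a\qquad\mu\text{-almost everywhere.}
\end{equation}
If $a<d$, let $b$ be the next element of $I(K)$. By the choice of $a$,
\begin{equation}\label{neg}
\mu\{\lambda_b<0\}>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
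By Lemma~\ref{exist} there is an approximating sequence $(g_n,C_n)$, with limit $K\subset\Lambda$. Choose a trapping neighborhood $X_n$ of $C_n$, within distance $1/n$, so small that every $g_n$-invariant measure on $\overline{X_n}$ is $1/n$-close to one on $C_n$. Then choose $t_n\ge n$ so large that $|\log\Leb(X_n)|\le t_n/n$ and the average $\mu_n$ of Theorem~\ref{ent} is $1/n$-close to a $g_n$-invariant measure on $\overline{X_n}$. After extraction, $\mu_n\to\mu$. Theorem~\ref{ent} applies to $\mu$, and $\mu$ is also a limit of $g_n$-invariant measures on $C_n$. Define $a$ as above.

Suppose that $a=d$, or that $\lambda_{a+1}\le0$ on a set of positive measure. Then $\chi_a=\chi_d^+$ on a set of positive measure. By \eqref{ae} and Ruelle's inequality, almost every ergodic component in that set satisfies Pesin's formula.

It remains to exclude the case where $a<d$ and $\lambda_{a+1}>0$ almost everywhere. By \eqref{neg}, some ergodic component then has $\lambda_{a+1}>0>\lambda_b$. In particular $b\ge a+2$. Since $I(K)$ contains $d_0,\dots,d_k$, there is $i$ with $d_{i-1}\le a<b\le d_i$. The bundle $G_i$ violates (i), so it satisfies (ii).

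The set $K$ is not a periodic orbit: otherwise the gap between $\lambda_{a+1}$ and $\lambda_b$ would give an element of $I(K)$ strictly between $a$ and $b$. So $K$ is infinite. By Theorem~\ref{limit}, $F_b$ is expanded on $K$. This contradicts \eqref{neg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{A} with $k=1$ gives an ergodic measure $\nu$ satisfying the formula. If $f$ is $C^2$ and $\lambda_1(\nu)>0$, then $\nu$ is an SRB measure by \cite{LY}. If $\lambda_1(\nu)\le0$, then (P1) gives $h_n\to f$ and periodic orbits $O_n$, in neighborhoods shrinking to $\Lambda$, with $\delta_{O_n}\to\nu$. Upper semicontinuity of the top exponent gives $\limsup_n\lambda_1(O_n)\le0$. By (P2), perturbations of size $o(1)$ turn these orbits into sinks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Theorem~\ref{ent} with $K=\Lambda$, $g_n=f$, trapping neighborhoods $X_n$ shrinking to $\Lambda$, and $t_n$ sufficiently large. If $a=d$, then \eqref{ae} is enough.

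Otherwise let $Y=\{\lambda_b<0\}$. Outside $Y$ we have $\chi_b^+=\chi_b$, so $\min\{h,\chi_b^+\}-\chi_b\le0$ there. Hence \eqref{key} gives $\int_Y(h-\chi_b)\,d\mu\ge0$. By \eqref{ae} and \eqref{neg}, some ergodic component $\nu$ satisfies
$$\lambda_a(\nu)\ge0>\lambda_b(\nu),\qquad h_\nu(f)\ge\max\{\chi_a(\nu),\chi_b(\nu)\}.$$
The sequence $\chi_j(\nu)$ is non-decreasing for $j\le a$ and decreasing for $j\ge b$. No $d_i$ lies strictly between $a$ and $b$, so $h_\nu(f)\ge\chi_{d_i}(\nu)$ for all $i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} F. Abdenur, C. Bonatti, S. Crovisier, Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms, \emph{Israel J. Math.} 183 (2011).

\bibitem{BLT} X. Bai, W. Lin, X. Tian, Pesin's entropy formula on attractors with continuous invariant splittings, arXiv:2610.32820.

\bibitem{BB} J. Bochi, C. Bonatti, Perturbation of the Lyapunov spectra of periodic orbits, \emph{Proc. London Math. Soc.} 105 (2012).

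\bibitem{BC} C. Bonatti, S. Crovisier, R\'ecurrence et g\'en\'ericit\'e, \emph{Invent. Math.} 158 (2004).

\bibitem{BDV} C. Bonatti, L. J. D\'iaz, M. Viana, \emph{Dynamics Beyond Uniform Hyperbolicity}, Springer, 2005.

\bibitem{Bu} D. Burguet, SRB measures for partially hyperbolic systems with one-dimensional center subbundles, arXiv:2403.11654.

\bibitem{BCF} J. Buzzi, S. Crovisier, T. Fisher, Local perturbations of conservative $C^1$ diffeomorphisms, \emph{Nonlinearity} 30 (2017).

\bibitem{CMY} Y. Cao, Z. Mi, D. Yang, On the abundance of SRB measures, arXiv:1804.03328.

\bibitem{CY} Y. Cao, D. Yang, On Pesin's entropy formula for dominated splittings without mixed behavior, \emph{J. Differential Equations} 261 (2016); arXiv:1512.08541.

\bibitem{CCE} E. Catsigeras, M. Cerminara, H. Enrich, The Pesin entropy formula for $C^1$ diffeomorphisms with dominated splitting, \emph{Ergodic Theory Dynam. Systems} 35 (2015).

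\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, Amer. Math. Soc., 1978.

\bibitem{CoY} W. Cowieson, L.-S. Young, SRB measures as zero-noise limits, \emph{Ergodic Theory Dynam. Systems} 25 (2005).

\bibitem{Cr} S. Crovisier, Periodic orbits and chain-transitive sets of $C^1$-diffeomorphisms, \emph{Publ. Math. IH\'ES} 104 (2006).

\bibitem{CSY} S. Crovisier, M. Sambarino, D. Yang, Partial hyperbolicity and homoclinic tangencies, \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem{CYZ} S. Crovisier, D. Yang, J. Zhang, Empirical measures of partially hyperbolic attractors, \emph{Comm. Math. Phys.} 375 (2020).

\bibitem{Fr} J. Franks, Necessary conditions for stability of diffeomorphisms, \emph{Trans. Amer. Math. Soc.} 158 (1971).

\bibitem{Go} N. Gourmelon, Generation of homoclinic tangencies by $C^1$-perturbations, \emph{Discrete Contin. Dyn. Syst.} 26 (2010).

\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

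\bibitem{LY} F. Ledrappier, L.-S. Young, The metric entropy of diffeomorphisms I, \emph{Ann. of Math.} 122 (1985).

\bibitem{LVY} G. Liao, M. Viana, J. Yang, The entropy conjecture for diffeomorphisms away from tangencies, \emph{J. Eur. Math. Soc.} 15 (2013).

\bibitem{Ma} R. Ma\~n\'e, An ergodic closing lemma, \emph{Ann. of Math.} 116 (1982).

\bibitem{Ru} D. Ruelle, An inequality for the entropy of differentiable maps, \emph{Bol. Soc. Brasil. Mat.} 9 (1978).

\bibitem{Wa1} X. Wang, Hyperbolicity versus weak periodic orbits inside homoclinic classes, \emph{Ergodic Theory Dynam. Systems} 38 (2018); arXiv:1504.03153.

\bibitem{Wa2} X. Wang, On the dominated splitting of Lyapunov stable aperiodic classes, \emph{Nonlinearity} 28 (2015); arXiv:1506.07784.

\bibitem{We1} L. Wen, Homoclinic tangencies and dominated splittings, \emph{Nonlinearity} 15 (2002).

\bibitem{We2} L. Wen, Generic diffeomorphisms away from homoclinic tangencies and heterodimensional cycles, \emph{Bull. Braz. Math. Soc.} 35 (2004).

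\bibitem{We3} L. Wen, The selecting lemma of Liao, \emph{Discrete Contin. Dyn. Syst.} 20 (2008).

\end{thebibliography}

\end{document}
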